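# A short proof of the Guruswami–Smith theorems on codes for computationally simple channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guruswami and Smith constructed efficient binary stochastic codes of rate $1-H(p)-\varepsilon$ for two classes of channels. For additive errors their codes are explicit and uniquely decodable. For channels computed by circuits of size $N^c$ they are Monte Carlo and list-decodable. We give short proofs of both theorems. In our additive code, the encoder sends its random key by drawing lines of zeros across the codeword, and the slopes of the lines encode the key. The error probability improves from $\exp(-\Omega(N/\log^2N))$ to $2^{-\Omega(N)}$, which answers a question of Guruswami and Smith. The circuit theorem follows from the additive one by two union bounds, with list size at most $1/\varepsilon$.

## 1. Results and previous work

Fix $0<p<1/2$ and $0<\varepsilon<1-H(p)$, where $H$ is the binary entropy function. Put $k=\lceil(1-H(p)-\varepsilon)N\rceil$. Strings are added modulo 2, $\mathrm{wt}$ is Hamming weight, and logarithms are to base 2. Implied constants may depend on the fixed parameters, except in the exponents of running times.

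**Theorem 1 (additive errors).** There are deterministic polynomial-time algorithms $\mathrm{Enc}$ and $\mathrm{Dec}$ with the following property. For all large $N$, every $m\in\{0,1\}^k$, and every $e\in\{0,1\}^N$ with $\mathrm{wt}(e)\le pN$,
$$\Pr_\omega\big[\mathrm{Dec}(\mathrm{Enc}(m;\omega)+e)\ne m\big]\le 2^{-\Omega(N)}.$$
Here $\omega$ is a uniformly random bit string that is not given to the decoder.

**Theorem 2 (circuits).** Fix an integer $c\ge1$. There is a randomized $N^{O(c)}$-time algorithm that outputs a stochastic encoder $\mathrm{Enc}'$ from $k$ bits to $N$ bits and a list decoder $\mathrm{Dec}'$, both running in time $N^{O(c)}$. With probability $1-2^{-\Omega(N)}$, they satisfy:

- **(a)** For every $y\in\{0,1\}^N$, the list $\mathrm{Dec}'(y)$ has at most $1/\varepsilon$ messages.
- **(b)** For every message $m$ and every randomized circuit $W:\{0,1\}^N\to\{0,1\}^N$ of size at most $N^c$,
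$$\Pr\big[W\text{ flips at most }pN\text{ bits and }m\notin \mathrm{Dec}'(W(\mathrm{Enc}'(m)))\big]\le N^{-c}.$$

Circuits of size $O(N^c)$ are covered by increasing $c$.

### Previous work

Csiszár and Narayan [3] proved that codes of this rate exist for additive errors, and Langberg [10] gave another proof. Neither gives efficient algorithms.

Guruswami and Smith [6] proved Theorem 1 for infinitely many $N$, with error $\exp(-\Omega(N/\log^2N))$. They asked whether error $2^{-\Omega(N)}$ can be achieved efficiently. They also proved Theorem 2 with list size $\mathrm{poly}(1/\varepsilon)$, and with both failure probabilities $N^{-\Omega(1)}$.

Later work extended the results for bounded channels:

- Shaltiel and Silbak [14] made the list-decodable codes explicit under a hardness assumption.
- Kopparty, Shaltiel and Silbak [8] obtained quasilinear-time list decoding for channels of space $N^{\Omega(1)}$.
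- For $p<1/4$, Shaltiel and Silbak obtained unique decoding against space-bounded channels [15] and against circuits [16, 17].

We do not reprove these extensions. To my knowledge, they all build on the control-block architecture of [6], and none attains error $2^{-\Omega(N)}$.

### What is new

The main contribution is the simpler proof. The error bound in Theorem 1 and the list size in Theorem 2 come with it.

| Task | Guruswami–Smith | This paper |
|---|---|---|
| Send the key | Control blocks built from binary list-decodable codes and manipulation-detection codes, placed by a sampler | One line of zeros per tile |
| Prevent false key symbols | A $t$-wise independent mask and its tail bound | Two lines meet in at most one point |
| Decode the message | Almost $t$-wise independent permutations, and codes for the resulting errors | Cyclic shifts on an expander, and constant-size random codebooks |
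| Handle circuits | A second construction, with pseudorandom inner codes, Reed–Solomon list decoding and a hybrid argument | A black-box reduction to Theorem 1 |

Several ideas are borrowed. Shuffling and padding with a secret key are from Lipton [11]. Embedding that key in the codeword is from [6]. Concatenation is Forney's [4], and spreading symbols along an expander follows Alon, Edmonds and Luby [2].

Our lines are a form of pulse-position modulation. They exploit the adversary's inability to cancel randomness it has not seen, as do the overlay codes of Graves et al. [5] for authentication.

The proof of Theorem 2 uses Ahlswede's method of sampling a few keys [1] (see also [9]). It also uses random translates of a code, which appear in [6] at logarithmic block length.

## 2. Standard tools

For $0<\theta\le1/2$ and uniform $U\in\{0,1\}^\ell$, the usual bound on the volume of a Hamming ball gives
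$$\Pr[\mathrm{wt}(U)\le\theta\ell]\le2^{-(1-H(\theta))\ell}.\tag{1}$$
We need three more textbook facts.

**Fact 1 (McDiarmid [13]).** Let $X$ be a function of $t$ independent random variables. Suppose that changing one variable changes $X$ by at most $\Delta$. Then for $a>0$,
$$\Pr[X\ge \mathbb EX+a]\le\exp(-2a^2/(t\Delta^2)).$$

**Fact 2 (expanders).** Let $\lambda>0$, and let $q$ be any sufficiently large fixed power of 8. For every perfect square $n$, one can construct in polynomial time a symmetric doubly stochastic $n\times n$ matrix $A$ such that $qA$ has integer entries and
$$\|Af-\bar f\mathbf 1\|_2\le\lambda\|f\|_2\qquad\text{for all }f\in\mathbb R^n.$$
Here $\bar f$ is the mean of the entries of $f$.

One takes a power of the normalized adjacency matrix of the 8-regular Margulis–Gabber–Galil graph [12; 7, §8].

Define the *cost* of a received word, relative to a codeword, to be the number of erased symbols plus twice the number of wrong symbols.

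**Fact 3 (concatenated codes, Forney [4]).** There is a function $R:(0,1)\to(0,1)$, with $R(\delta)\to1$ as $\delta\to0$, such that the following holds. Fix $\delta$, and fix an alphabet whose size is a sufficiently large power of 2. For all large $\ell$, there is a code of length $\ell$ and rate at least $R(\delta)$ that can be decoded from every word of cost at most $\delta\ell$. Construction, encoding and decoding take deterministic polynomial time.

This is ordinary unique decoding. The appendix recalls its derivation from Reed–Solomon codes.

## 3. Proof of Theorem 1

Think of the codeword as a collection of square tiles, each of which looks uniformly random. In each tile, the encoder overwrites one line with zeros. An error fixed in advance can hide this line. But it is unlikely to make any other line look sparse, because a random string plus a fixed string is still random. So the slopes reach the decoder with some erasures and almost no errors, and an ordinary code can use them to carry the key.

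### 3.1 Parameters

Choose $\eta>0$ so small that
$$\theta:=p+3\eta<\tfrac12\qquad\text{and}\qquad R(6\eta)\,(1-H(\theta)-2\eta)>1-H(p)-\varepsilon.\tag{2}$$

Next choose a constant $q$, a large power of 8. Put
$$\mathbb F=\mathbb F_q,\qquad r=\lfloor(1-H(\theta)-\eta)q^3\rfloor,\qquad \Sigma=\{0,1\}^r.$$
We take $q$ so large that Fact 2 holds with $\lambda^2=\eta^3/3$, Fact 3 applies to the two codes below, $\theta+1/q<1/2$, and
$$qR(1-\eta)\ge2,\qquad \max\left\{\frac1q,\ \ 2^{-\eta q^3},\ \ q^2\,2^{-(1-H(\theta+1/q))q}\right\}\le\eta.\tag{3}$$

It suffices to treat $N=nq^3$ with $n$ a large perfect square. For other lengths, use the construction with a slightly larger $p$ and a smaller $\varepsilon$, and append $O(\sqrt N)$ zeros that the decoder ignores.

Fact 3 supplies two codes. Short inputs to them are padded with zeros.

- $C_{\rm msg}$ has length $n$ over $\Sigma$ and tolerates cost $6\eta n$. By (2), it can encode $k$ bits.
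- $C_{\rm key}$ has length $nq$ over $\mathbb F$ and tolerates cost $(1-\eta)nq$. By (3), it can encode $2n$ elements of $\mathbb F$.

### 3.2 The code

**Tiles.** A *tile* is a string of $q^2$ bits indexed by the plane $\mathbb F^2$. A *line* is one of the $q^2$ sets $\{(\xi,a\xi+b):\xi\in\mathbb F\}$, with slope $a$ and intercept $b$. Distinct lines share at most one point. The $q$ lines of any given slope partition the plane.

**Layout.** The codeword has $nq$ *slots*, indexed by $(u,j)\in[n]\times\mathbb F$. Each slot holds one tile. The $q$ slots $(u,\cdot)$ form *row* $u$.

The encoder will produce $n$ *blocks* of $q$ tiles each. Fix a bijection that assigns each of these tiles a *home slot*, so that exactly $qA_{vu}$ tiles of block $v$ have their homes in row $u$. This is possible because all row and column sums of $qA$ equal $q$.

**The key.** A *codebook* is an arbitrary function $\Sigma\to\{0,1\}^{q^3}$. Its table has $D=|\Sigma|q^3$ bits, a constant. The key $\kappa$ consists of the following independent, uniformly random parts:

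- $n$ shifts $s_1,\dots,s_n\in\mathbb F$;
- $\lceil n/D\rceil$ codebooks.

Block $v$ uses codebook number $\lceil v/D\rceil$, which we denote by $\phi_v$. The tables have at most $n+D\le n\log q$ bits in total, so $\kappa$ fits into $2n$ elements of $\mathbb F$.

**Encoding $m$.** Choose $\kappa$ at random.

1. Compute $w=C_{\rm msg}(m)$. Block $v$ is $x_v=\phi_v(w_v)$, cut into $q$ tiles.
2. Put the tile whose home is $(u,j)$ into slot $(u,j+s_u)$.
3. Compute $a=C_{\rm key}(\kappa)$, with coordinates indexed by slots. In each slot $\sigma$, choose an independent uniform $b_\sigma\in\mathbb F$. Overwrite with zeros the line of slope $a_\sigma$ and intercept $b_\sigma$. Call it the *drawn line*.

The coins $\omega$ are the key and the intercepts. The intercepts are not part of the key.

**Decoding.** Call a line in a received tile *light* if it contains at most $\theta q$ ones.

1. In each slot, record the slope of the light line if there is exactly one. Otherwise record an erasure. Decode $C_{\rm key}$ to obtain the key.
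2. Undo the shifts and reassemble the received blocks $y_1,\dots,y_n$. For each $v$, record a symbol $\alpha\in\Sigma$ for which $\phi_v(\alpha)$ is nearest to $y_v$. Decode $C_{\rm msg}$ and output the result.

Tiles and codebooks have constant size, so both algorithms run in polynomial time.

### 3.3 When decoding succeeds

Fix $m$ and $e$ with $\mathrm{wt}(e)\le pN$. Let $e_\sigma$ be the part of $e$ in slot $\sigma$. Let $t_\sigma$ be the tile in that slot *before* the line is drawn. Let $e^v\in\{0,1\}^{q^3}$ be the part of $e$ that falls on the tiles of block $v$, read in the order of that block.

We name four kinds of failure.

- Slot $\sigma$ is **jammed** if $e_\sigma$ has more than $\theta q$ ones on the drawn line.
- Slot $\sigma$ is **misleading** if $t_\sigma+e_\sigma$ has at most $\theta q+1$ ones on some line.
- Block $v$ is **noisy** if $\mathrm{wt}(e^v)>(p+\eta)q^3$.
- Block $v$ is **ambiguous** if $x_v+e^v$ is within distance $\theta q^3$ of $\phi_v(\alpha)$ for some $\alpha\ne w_v$.

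The last three definitions do not involve the drawn lines. This is why the dependence of the slopes on the key causes no circularity.

Let $J$ count the jammed slots, $M$ the misleading slots, and $B$ the blocks that are noisy or ambiguous.

**Lemma 1.** If $J\le(1-5\eta)nq$, $M\le2\eta nq$ and $B\le3\eta n$, then the decoder outputs $m$.

*Proof.* Consider a slot $\sigma$ that is not misleading. The received tile agrees with $t_\sigma+e_\sigma$ off the drawn line. Any other line meets the drawn line in at most one point, so it has more than $\theta q$ ones and is not light. On the drawn line, the received tile equals $e_\sigma$. Hence the decoder records an erasure if $\sigma$ is jammed, and the correct slope otherwise.

The recorded slopes therefore have cost at most $J+2M\le(1-\eta)nq$. So the key is recovered.

Now consider a block $v$ that is neither noisy nor ambiguous. Its drawn lines cover $q^2\le\eta q^3$ positions, so $y_v$ is within distance $\eta q^3$ of $x_v+e^v$. Thus $y_v$ is within $(p+2\eta)q^3$ of $\phi_v(w_v)$. For every $\alpha\ne w_v$, its distance from $\phi_v(\alpha)$ exceeds $(\theta-\eta)q^3=(p+2\eta)q^3$. Hence the decoder records $w_v$.

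The recorded symbols have cost at most $2B\le6\eta n$. So $m$ is recovered. ∎

### 3.4 Failures are rare

**Lemma 2.** For every value of the key, $\mathbb E[J\mid\kappa]\le(1-6\eta)nq$. Also $\mathbb EM\le\eta nq$ and $\mathbb EB\le2\eta n$.

*Proof.* **Jammed slots.** Fix $\kappa$. The drawn line in slot $\sigma$ is uniform among $q$ lines that partition the tile. By Markov's inequality, the slot is jammed with probability at most $\mathrm{wt}(e_\sigma)/(\theta q^2)$. Summing over slots and using $\theta<1/2$,
$$\mathbb E[J\mid\kappa]\le\frac p\theta\,nq=\Big(1-\frac{3\eta}\theta\Big)nq\le(1-6\eta)nq.$$

**Misleading slots.** Fix the shifts. Then $t_\sigma$ is a fixed piece of a fixed entry of a random codebook, so $t_\sigma+e_\sigma$ is uniform. Apply (1) to each of the $q^2$ lines. By (3), the slot is misleading with probability at most $\eta$.

**Ambiguous blocks.** Fix the shifts and $x_v$, which fixes $x_v+e^v$. Each $\phi_v(\alpha)$ with $\alpha\ne w_v$ is still uniform. By (1) and (3), block $v$ is ambiguous with probability at most
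$$2^r\,2^{-(1-H(\theta))q^3}\le2^{-\eta q^3}\le\eta.$$

**Noisy blocks.** Let $f_u\in[0,1]$ be the fraction of ones of $e$ in row $u$, so that $\bar f\le p$. Write
$$X_v:=\mathrm{wt}(e^v)/q^3=\sum_uX_{vu},$$
where $X_{vu}$ is the contribution of the tiles of block $v$ in row $u$.

The variable $X_{vu}$ depends only on $s_u$ and lies in $[0,A_{vu}]$. Its mean is $A_{vu}f_u$, because each tile lands in a uniform slot of its row. Hence $\mathbb EX_v=(Af)_v$. Since the shifts are independent,
$$\operatorname{Var}X_v\le\sum_uA_{vu}^2=\frac1n+\sum_u\Big(A_{vu}-\frac1n\Big)^2\le\frac1n+\lambda^2.$$
The last step is Fact 2 applied to the $v$-th unit vector. Applying Fact 2 to $f$ as well, we get for large $n$
$$\sum_v\mathbb E(X_v-\bar f)^2=\sum_v\operatorname{Var}X_v+\|Af-\bar f\mathbf 1\|_2^2\le1+2\lambda^2n\le\eta^3n.$$
A noisy block has $(X_v-\bar f)^2>\eta^2$. So the expected number of noisy blocks is at most $\eta n$. ∎

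**Proof of Theorem 1.** Each threshold in Lemma 1 exceeds the corresponding expectation in Lemma 2 by at least $\eta n$.

Given $\kappa$, the count $J$ is a sum of $nq$ independent indicators.

The counts $M$ and $B$ are functions of the at most $2n$ independent shifts and codebooks. Changing one shift affects at most $q$ slots and $q$ blocks. Changing one codebook affects at most $Dq$ slots and $D$ blocks.

Apply Fact 1 to each of the three counts. The hypotheses of Lemma 1 fail with probability at most
$$3\exp\big(-\eta^2n/(Dq)^2\big)=2^{-\Omega(N)}.\qquad∎$$

The constant in this exponent is very small, and we have not tried to optimize it.

**Remark (average error).** The same proof gives the deterministic codes for uniformly random messages of [6, Appendix B], now with error $2^{-\Omega(N)}$. Regard the pair $(m,\kappa)$ as the message, and use the first $nq\log q$ bits of $m$ as the intercepts. (For large $q$, the string $m$ is long enough.) The decoder recovers both $m$ and $\kappa$. The bounds on $M$ and $B$ hold for each fixed $m$, and the bound on $J$ needs only that the intercepts are independent and uniform given $\kappa$.

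## 4. Proof of Theorem 2

Let $(\mathrm{Enc},\mathrm{Dec})$ be the code of Theorem 1. Put $T=N^c$ and $K=T^4$.

**Construction.** For $i=1,\dots,K$, independently sample encoder coins $\omega_i$ and a uniform string $z_i\in\{0,1\}^N$. These form the public description of the code. Define
$$E_i(m)=\mathrm{Enc}(m;\omega_i)+z_i.$$

- $\mathrm{Enc}'(m)$ outputs $E_i(m)$ for a uniformly random $i\in[K]$.
- $\mathrm{Dec}'(y)$ computes $m_i=\mathrm{Dec}(y+z_i)$ for every $i$. It lists those $m_i$ for which $E_i(m_i)$ is within distance $pN$ of $y$.

All of this takes time $K\cdot\mathrm{poly}(N)=N^{O(c)}$.

**Proof of (a).** Fix $y$. Call an index $i$ *close* if $E_i(m)$ is within distance $pN$ of $y$ for some $m$. Only close indices contribute to the list, and each contributes at most one message.

Each $E_i(m)$ is uniform. So by (1), index $i$ is close with probability at most
$$2^k\,2^{-(1-H(p))N}\le2^{1-\varepsilon N},$$
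independently of the other indices. Let $L=\lfloor1/\varepsilon\rfloor+1$. The probability that some $y$ has at least $L$ close indices is at most
$$2^N\big(K\,2^{1-\varepsilon N}\big)^L=(2K)^L\,2^{-(\varepsilon L-1)N}=2^{-\Omega(N)},$$
because $\varepsilon L>1$ and $K$ is polynomial in $N$.

**Proof of (b).** Fix $m$ and a deterministic circuit $W$ of size at most $T$. Let $e_i=W(E_i(m))+E_i(m)$ be the error that $W$ adds to $E_i(m)$. Call $i$ *bad* if
$$\mathrm{wt}(e_i)\le pN\qquad\text{and}\qquad \mathrm{Dec}(\mathrm{Enc}(m;\omega_i)+e_i)\ne m.$$
If the encoder picks an index that is not bad, then either $W$ flips more than $pN$ bits or $m$ is listed.

Since $z_i$ is uniform, $E_i(m)$ is independent of $\omega_i$. Hence $e_i$ is also independent of $\omega_i$. Conditioning on $e_i$ and applying Theorem 1 shows that $i$ is bad with probability at most $2^{-\Omega(N)}\le1/(2T)$.

These events are independent for different $i$. By Fact 1, the probability that more than $K/T$ indices are bad is at most
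$$\exp(-K/(2T^2))=\exp(-T^2/2).$$

Since $T\ge N$, there are only $2^{O(T\log T)}$ pairs $(m,W)$. So with probability $1-2^{-\Omega(T^2)}$, every pair has at most a $1/T$ fraction of bad indices. This proves (b) simultaneously for all deterministic circuits, including those chosen after the code is published.

A randomized circuit is a mixture of deterministic circuits of no larger size, so (b) follows by averaging. ∎

## Appendix: the standard proof of Fact 3

Call a code *$d$-decodable*, for an integer $d\ge1$, if it has an efficient decoder that succeeds on every word of cost less than $d$. Such a code has minimum distance at least $d$. Therefore the costs of any word relative to two distinct codewords sum to at least $2d$.

**Generalized minimum distance decoding [4].** *The concatenation of a $d'$-decodable outer code with a $d$-decodable inner code is $dd'$-decodable.*

Let $\tau_i$ be the true cost of inner block $i$, and suppose $\sum_i\tau_i<dd'$. Decode each inner block to a candidate, chosen arbitrarily if the inner decoder fails. Let $g_i$ be the minimum of $d$ and the block's cost relative to its candidate.

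If the candidate is right, then $g_i\le\tau_i$. If it is wrong, then $\tau_i\ge d$, and together with the sum bound above this gives $\tau_i\ge2d-g_i$.

Choose $h$ uniformly from $\{1,\dots,d\}$ and erase the candidates with $g_i\ge h$. The expected outer cost of block $i$ is $g_i/d$ if its candidate is right, and $2-g_i/d$ otherwise. In both cases it is at most $\tau_i/d$. So some $h$ gives total outer cost less than $d'$. Try every $h$, and output the unique resulting codeword of total cost less than $dd'$.

**The codes.** Put $\gamma=\delta^{1/4}$ and $\rho=(1-\gamma)^2$, and let $Q$ be the alphabet size. Concatenate three codes. From the inside out, their lengths are
$$\ell_1=\lceil(2/\rho)\log\log\ell\rceil,\qquad \ell_2=\lceil(\log\ell)/\rho\rceil,\qquad \ell_3=\lfloor\ell/(\ell_1\ell_2)\rfloor,$$
and code $i$ encodes $r_i=\lceil\rho\ell_i\rceil$ symbols.

The innermost code is chosen greedily with distance greater than $\gamma\ell_1$. The greedy procedure finds at least $(Q^{1-\gamma}/2)^{\ell_1}$ words, which is at least $Q^{r_1}$ for large $Q$ and $\ell$. Constructing this code and decoding it by exhaustive search take time polylogarithmic in $\ell$.

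The other two are Reed–Solomon codes, over fields of sizes $Q^{r_1}\ge\ell_2$ and $Q^{r_1r_2}\ge\ell_3$. These fields can be constructed deterministically in polylogarithmic time [18]. By standard errors-and-erasures decoding, code $i$ is $(\ell_i-r_i+1)$-decodable, and $\ell_i-r_i+1>\gamma\ell_i$.

Apply generalized minimum distance decoding twice, and pad with $o(\ell)$ ignored symbols to reach length $\ell$. The resulting code tolerates cost $(\gamma^3-o(1))\ell\ge\delta\ell$ and has rate at least $\rho^3-o(1)$. So Fact 3 holds with $R(\delta)=(1-\delta^{1/4})^7$. ∎

## References

1. R. Ahlswede. Elimination of correlation in random codes for arbitrarily varying channels. *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 44, 1978.
2. N. Alon, J. Edmonds, M. Luby. Linear time erasure codes with nearly optimal recovery. FOCS 1995.
3. I. Csiszár, P. Narayan. The capacity of the arbitrarily varying channel revisited: positivity, constraints. *IEEE Trans. Inform. Theory* 34, 1988.
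4. G. D. Forney. *Concatenated Codes*, MIT Press, 1966; and Generalized minimum distance decoding, *IEEE Trans. Inform. Theory* 12, 1966.
5. E. Graves, A. Beemer, J. Kliewer, O. Kosut, P. Yu. Keyless authentication for AWGN channels. arXiv:2111.06386.
6. V. Guruswami, A. Smith. Optimal rate code constructions for computationally simple channels. *J. ACM* 63, 2016. arXiv:1004.4017.
7. S. Hoory, N. Linial, A. Wigderson. Expander graphs and their applications. *Bull. Amer. Math. Soc.* 43, 2006.
8. S. Kopparty, R. Shaltiel, J. Silbak. Quasilinear time list-decodable codes for space bounded channels. FOCS 2019. ECCC TR19-090.
9. M. Langberg. Private codes or succinct random codes that are (almost) perfect. FOCS 2004.
10. M. Langberg. Oblivious channels. arXiv:cs/0601041.
11. R. J. Lipton. A new approach to information theory. STACS 1994.
12. O. Gabber, Z. Galil. Explicit constructions of linear-sized superconcentrators. *J. Comput. System Sci.* 22, 1981.
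13. C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989.
14. R. Shaltiel, J. Silbak. Explicit list-decodable codes with optimal rate for computationally bounded channels. ECCC TR16-134.
15. R. Shaltiel, J. Silbak. Explicit uniquely decodable codes for space bounded channels that achieve list-decoding capacity. ECCC TR20-047.
16. R. Shaltiel, J. Silbak. Error correcting codes that achieve BSC capacity against channels that are poly-size circuits. ECCC TR22-117.
17. R. Shaltiel, J. Silbak. Explicit codes for poly-size circuits and functions that are hard to sample on low entropy distributions. ECCC TR23-149.
18. V. Shoup. New algorithms for finding irreducible polynomials over finite fields. *Math. Comp.* 54, 1990.
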